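# Strategies with Parallel Causes in Games with Parallel Causes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A move has parallel causes when several compatible events can each bring it about. De Visme and Winskel proposed event structures with disjunctive causes (edc's) as a basis for probabilistic strategies with parallel causes, in games which themselves have none. We show that their composition is not associative, even as regards which moves get played, and that their characterisation of copycat-invariant strategies fails. We give a new composition for which both kinds of result hold, and for which games may be arbitrary race-free general event structures. Probabilistic strategies then form a bicategory. Hiding all their internal events is compatible with composition and yields canonical probabilistic edc's. These are characterised, up to isomorphism, by invariance under copycat.

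## 1 Introduction

Two members of team Player are sent to open a gate, a move $c$. It does not matter who arrives first. Once the gate is open the rules allow two further moves, $d$ and $e$. The first member is told to go on and make $d$, the second to make $e$. An observer who waits for both $d$ and $e$ before raising a flag $f$ will certainly raise it.

To describe such benign races de Visme and Winskel [1] split the move $c$ into two consistent, equivalent causes:

$$\begin{matrix} d&&e\\ \uparrow&&\uparrow\\ c_1&\equiv&c_2\end{matrix}$$

Their edc's forbid an event to depend on two causes of one move. But the flag depends on both $c_1$ and $c_2$, so composing with the observer loses it. If an intermediary first relays $d$ and $e$, and the gate is hidden before the observer is attached, the flag comes back. The outcome depends on the bracketing.

There is a second difficulty. The rules themselves might allow the gate to be opened once either of two keys has been delivered. Such a game is not a prime event structure. In [1, §7] games are assumed prime, and the question of copycat and composition for games with parallel causes is left open.

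We address both difficulties by separating choices from moves. A choice is an internal event and may be random. A Player move is made without further choice as soon as one of its causes and the rules permit. We obtain the following, for games which are general event structures.

- A characterisation of the pre-strategies invariant under copycat, in every game (Theorem 4.2).
- A bicategory of probabilistic strategies between race-free games (Theorem 5.3). Every probabilistic edc strategy of [1] gives one of its arrows (Proposition 5.4).
- An associative composition of probabilistic edc's with no internal events, and necessary and sufficient conditions for invariance under copycat up to isomorphism (Theorem 7.2).

The last is our main result. It replaces Theorem 7.1 of [1], now with probability and for non-prime games.

Several ingredients are borrowed. Characterising strategies through copycat is due to Rideau and Winskel [3]. The recent characterisation of Paquet and Winskel [9] concerns prime event structures with symmetry. Composition of sets of plays and closure under delay are as in Ghica and Murawski [7]. Drop conditions are Winskel's [4]. Keeping only those internal events at which choices are made is the idea of Castellan, Clairambault, Hayman and Winskel [5], for prime event structures. It is known that *deterministic* general event structures support hiding [2, footnote 1; 6]. Our canonical edc's are relatives of causal unfoldings [2] and rigid images [8].

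*The longer proofs are in Appendices A–D. Definitions and numbering attributed to [1], and so the counterexamples, refer to its arXiv text.*

## 2 Event structures

### 2.1 Prime event structures and edc's

A *prime event structure* $(R,\le,\mathrm{Con})$ is a partial order in which each $[r]=\{r'\mid r'\le r\}$ is finite, together with a nonempty collection of finite *consistent* sets. This collection contains the singletons and is closed under subsets and down-closure. Write $\mathcal C(R)$ for the finite, down-closed, consistent sets, the *configurations*. Write $[u]$ for the down-closure of $u$, $[r)$ for $[r]\setminus\{r\}$, and $r'\to r$ for immediate dependency.

An *ese* is a prime event structure with an equivalence $\equiv$ on events. It is an *edc* if no $[r]$ contains two distinct equivalent events.

### 2.2 General event structures

We present a general event structure [10] by its finite configurations. A *family* $\mathcal F$ is a set of finite sets, containing $\emptyset$, such that

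- $x\cup y\in\mathcal F$ whenever $x,y\subseteq z$ and $x,y,z\in\mathcal F$ (*bounded unions*), and
- each nonempty $x\in\mathcal F$ has an element $e$ with $x\setminus\{e\}\in\mathcal F$.

An event $e\notin x$ is *enabled* at $x$ if $x\cup\{e\}\in\mathcal F$.

All words are finite and without repetition, and $|w|$ is the set of letters of $w$. A *play* of $\mathcal F$ is a word each of whose prefixes $t$ has $|t|\in\mathcal F$. We use two elementary facts throughout.

*Merging.* If plays $s,t$ lie within one configuration, then $s$ followed by the remaining letters of $t$ is a play. In particular, a play of $x$ extends to a play of any configuration containing $x$.

*Zipping.* Two words which agree on the common part of their alphabets are projections of a single word.

Call $e$ *free* if $x\cup\{e,e'\}\in\mathcal F$ whenever $e$ and $e'$ are both enabled at $x$.

**Lemma 2.1.** *If $x,y\in\mathcal F$ and all events of $y\setminus x$ are free, then $x\cup y\in\mathcal F$.*

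*Proof.* Induct along a play of $y$. Suppose $x\cup y_0\in\mathcal F$ for a prefix $y_0$, and the next letter $e$ is not in $x$. Being free, $e$ stays enabled along a chain of single steps from $y_0$ to $x\cup y_0$. ∎

**Lemma 2.2.** *Let $B$ be a set of free events and put $h(y)=y\setminus B$.*

(a) *If $y_1,\dots,y_k\in\mathcal F$ and all $h(y_j)$ lie within one member of $h\mathcal F$, then $\bigcup y_j\in\mathcal F$.*

(b) *$h\mathcal F$ is a family. Its plays are the projections of the plays of $\mathcal F$.*

(c) *Let $F$ be a finite set of events enabled at $x\in h\mathcal F$. There is $y\in\mathcal F$ with $h(y)=x$ such that, for all $I\subseteq F$, $x\cup I\in h\mathcal F$ iff $y\cup I\in\mathcal F$.*

*Proof.* (a) If all $h(y_j)\subseteq h(y)$, then $y\cup\bigcup y_j\in\mathcal F$ by Lemma 2.1, and this bounds the $y_j$.

(b) Bounded unions follow from (a), and plays project to plays. Conversely, let $t$ be a play of $\mathcal F$ with $h|t|\cup\{e\}=h(y)$, where $e\notin|t|$. By (a), $t$ extends to a play of $|t|\cup y$, whose projection has just the extra letter $e$. Induction finishes the proof.

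(c) Choose $y_0$ over $x$. For each $e\in F$, the extension in (b) supplies $y_e$ over $x$ at which $e$ is enabled. Take $y=y_0\cup\bigcup y_e$ and apply (a). ∎

## 3 Problems with edc's

In [1] a pre-strategy is a total map from an edc to a prime game. The composite, here written $\tau\odot_e\sigma$, is a pullback in edc's followed by deletion of the events over the middle game.

The pullback is built from configurations of synchronised pairs of events [1, §6.2]. Such a configuration is *unambiguous* if it contains no two distinct equivalent events. The events of the pullback are the minimal unambiguous configurations containing a given pair, ordered by inclusion. Finitely many are consistent when their union is a configuration.

All structures in this section are conflict-free and carry the constant valuation 1.

### 3.1 Associativity

**Example 3.1.** Take three games with only Player moves: $B$ has $c<d$ and $c<e$; $C$ has concurrent moves $d',e'$; and $D$ has the single move $f$.

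Let $\sigma$ in $B$ be the edc drawn in the Introduction. It satisfies the five axioms of [1, §7.3]: its dependencies are those of the game, it has no Opponent moves or conflicts, and events over the same move are equivalent. Let $\tau$ from $B$ to $C$ play $d'$ after $d$, and $e'$ after $e$. Let $\upsilon$ from $C$ to $D$ play $f$ after both $d'$ and $e'$. These two are ordinary concurrent strategies.

The pullback of $\sigma$ and $\tau$ has consistent events $\{c_1,d,d'\}$ and $\{c_2,e,e'\}$. So $\tau\odot_e\sigma$ consists of two concurrent events $d',e'$, and
$$\upsilon\odot_e(\tau\odot_e\sigma)\ \text{ plays } f \text{ with probability } 1.$$
On the other hand, $\upsilon\odot_e\tau$ plays $f$ after $d$ and $e$. Any configuration of its interaction with $\sigma$ which contains $f$ contains $c_1$ and $c_2$, so is ambiguous. Hence
$$(\upsilon\odot_e\tau)\odot_e\sigma\ \text{ has no events.}$$

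So $\odot_e$ does not give the bicategories of [1, §§7.3, 8.3]. It is not associative up to any equivalence which respects the moves played. □

### 3.2 Receptivity

Theorem 7.1 of [1] asserts that a copycat-invariant $\sigma$ is *$\exists$-receptive*: if an Opponent move is enabled at $\sigma x$, then some event over it is enabled at $x$.

**Example 3.2.** Add to $B$ an Opponent move $g$ above $d$ and $e$, and keep the same $\sigma$. In its interaction with copycat the outer copy of $c$ has two histories, through $c_1$ and through $c_2$. The outer $d$ has one unambiguous history, through $c_1$, and the outer $e$ has one, through $c_2$. The outer $g$ needs both, so has none. The composite is therefore isomorphic to $\sigma$. Yet $\exists$-receptivity fails at $\{c_1,c_2,d,e\}$. □

## 4 Strategies in general games

A *game* is a set $A$ of moves, each belonging to Player ($+$) or Opponent ($-$), with a family $\mathcal C(A)$ of configurations. It is *prime* if this family is that of a prime event structure. The dual $A^\perp$ reverses polarities, and $A\parallel B$ juxtaposes two games. Write $x\subseteq^+y$, or $x\subseteq^-y$, when all of $y\setminus x$ has that polarity.

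A game is *race-free* if $x\cup\{p,n\}$ is a configuration whenever a Player move $p$ and an Opponent move $n$ are enabled at $x$. This property is preserved by both operations.

### 4.1 Composing pre-strategies

A *pre-strategy* $\sigma=(N,L)$ in $A$ has a set $N$ of *internal events* and a nonempty prefix-closed set $L$ of words over $A\uplus N$. These words must be *legal*, meaning that they project to plays of $A$. An isomorphism is a renaming of internal events. A pre-strategy from $A$ to $B$ is one in $A^\perp\parallel B$.

Let $\sigma=(N,L_\sigma)$ go from $A$ to $B$, and $\tau=(M,L_\tau)$ from $B$ to $C$. An *interaction* is a word over $A\uplus B\uplus C\uplus N\uplus M$ which projects to words of $L_\sigma$ and $L_\tau$. The composite $\tau\odot\sigma$ has internal events $N\uplus M$. Its words are the interactions with the moves of $B$ deleted.

By zipping, both bracketings of a triple composite consist of the projections of the three-way interactions. So $\odot$ is associative.

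### 4.2 Copycat

*Copycat* $\gamma_A$ has no internal events. Its words are the plays of $A^\perp\parallel A$ in which every Player move is preceded by its copy in the other component.

**Lemma 4.1.** *Let $A$ be race-free.*

(a) *If $x\subseteq^+y$ and $x\subseteq^-z$ in $\mathcal C(A)$, then $y\cup z\in\mathcal C(A)$.*

(b) *If a word of $\gamma_A$ has components $x$ and $y$, then $x\cup y\in\mathcal C(A)$.*

*Proof.* (a) Take chains of single steps from $x$ to $y$ and to $z$, and fill in the grid one square at a time.

(b) Induct along the word, with $x$ on the left. A move whose copy has occurred leaves the union unchanged. Any other move on the left is a Player move $p$ of $A$, and (a) applies to $x\subseteq^+x\cup\{p\}$ and $x\subseteq^-x\cup y$. The right is symmetric. ∎

### 4.3 Strategies

For legal words write $w\rightsquigarrow w'$, and call $w'$ a *delay* of $w$, when:

- **(D1)** they have the same internal events, every Player move of $w'$ is in $w$, and every Opponent move of $w$ is in $w'$;
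- **(D2)** if $e,f$ occur in both words, $e$ is not a Player move, $f$ is not an Opponent move, and $e$ precedes $f$ in $w$, then $e$ precedes $f$ in $w'$.

A *strategy* is a pre-strategy closed under delay. Two local instances of this closure are:

- *receptivity:* if $w\in L$, $n$ is an Opponent move and $wn$ is legal, then $wn\in L$;
- *innocence:* if $s\,e\,f\,t\in L$, $e$ is a Player move or $f$ is an Opponent move, and $s\,f\,e\,t$ is legal, then $s\,f\,e\,t\in L$.

**Theorem 4.2.** *For a pre-strategy $\sigma$ in any game $A$, the following are equivalent:* (i) *$\sigma\cong\gamma_A\odot\sigma$;* (ii) *$\sigma=\gamma_A\odot\sigma$;* (iii) *$\sigma$ is a strategy. If $A$ is race-free or prime, they are also equivalent to* (iv) *$\sigma$ is receptive and innocent.*

**Corollary 4.3.** *A pre-strategy $\sigma$ from $A$ to $B$ is a strategy iff $\sigma\cong\gamma_B\odot\sigma\odot\gamma_A$. In that case $\gamma_B\odot\sigma=\sigma=\sigma\odot\gamma_A$. Copycats and composites of strategies are strategies.*

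*Proof.* Copycat on $A^\perp\parallel B$ consists of the shuffles of $\gamma_A$ and $\gamma_B$, which gives the first claim. Copying each move immediately shows $\sigma\subseteq\gamma_B\odot\sigma\subseteq\gamma_B\odot\sigma\odot\gamma_A$, and likewise on the other side. Copycat is closed under delay by (D1) and (D2). The claim for composites follows by associativity. ∎

**Example 4.4.** Some hypothesis is needed for (iv). Let a Player move $p$ conflict with an Opponent move $n$, and let either of them enable a Player move $a$. Then $\{\varepsilon,p,pa,n\}$ is receptive and innocent, but omits the delay $na$ of $pa$. □

## 5 Probabilistic strategies

### 5.1 Probabilistic general event structures

Given $v:\mathcal F\to[0,1]$ and a finite set $F$ of events enabled at $x$, define the *drop*
$$d(x;F)=\sum_{I\subseteq F,\ x\cup I\in\mathcal F}(-1)^{|I|}\,v(x\cup I).$$
Call $v$ a *valuation* if $v(\emptyset)=1$ and all drops are nonnegative. For a finite set of events $K$ and a configuration $x\subseteq K$, put $m_K(x)=d(x;F_x)$, where $F_x$ is the set of events of $K$ enabled at $x$. Write ${\uparrow}x$ for the configurations containing $x$.

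**Proposition 5.1.** *For a valuation $v$, $m_K$ is a probability distribution on the configurations within $K$, with $m_K({\uparrow}x)=v(x)$ for $x\subseteq K$. For up-closed $U\subseteq\mathcal F$, $m_K(U)$ increases with $K$. Its limit $\Pr(U)$ satisfies*
$$\Pr\Big(\bigcup_{j\in J}U_j\Big)=\sup_{J_0\subseteq J\text{ finite}}\ \sum_{\emptyset\ne I\subseteq J_0}(-1)^{|I|+1}\Pr\Big(\bigcap_{j\in I}U_j\Big).\tag{1}$$

*Proof.* By Möbius inversion there is a unique real function $m$ on the configurations within $K$ such that $v(x)=\sum_{y\supseteq x}m(y)$. By bounded unions,
$$d(x;F_x)=\sum_{y\supseteq x}m(y)\sum_{I\subseteq F_x\cap y}(-1)^{|I|}=m(x),$$
since every $y\supsetneq x$ meets $F_x$. Thus $m=m_K\ge0$, with total mass $v(\emptyset)=1$.

For $K\subseteq K'$, send $y$ to the largest configuration within $y\cap K$. By uniqueness this carries $m_{K'}$ to $m_K$, so $m_K(U)\le m_{K'}(U)$. Inclusion–exclusion passes to the limit, and exchanging two suprema gives (1). ∎

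Take $U_j={\uparrow}x_j$ in (1). Then $\Pr(U)$ can be computed from any set of generators of $U$, knowing only which finite unions of generators are configurations, and their values.

### 5.2 Probability with an Opponent

A strategy $(N,L)$ is *causal* if $L$ is the set of plays of a family $S$ in which every Player move is free. A *probabilistic strategy* is a causal strategy with a function $v:S\to[0,1]$ such that

- $v(\emptyset)=1$;
- $v(x)$ depends only on $x\cap N$, so we also write it $v(x\cap N)$;
- $d(x;F)\ge0$ for each finite set $F$ of internal events enabled at $x$.

The second clause plays the part of the Limited Markov Condition of [1].

**Example 5.2.** Let the game have Opponent moves $1,2$ and a Player move $3$, which the rules allow only after $1$ or $2$. The two watchers of [1] become internal events $w_1,w_2$. Move $i$ enables $w_i$, and either watcher enables $3$. Give $\{w_1\}$, $\{w_2\}$ and $\{w_1,w_2\}$ the values $p_1$, $p_2$ and $p_{12}$. The drop conditions say $p_{12}\le p_i$ and $p_1+p_2-p_{12}\le1$. □

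### 5.3 A bicategory of probabilistic strategies

Equip $\tau\odot\sigma$ with $v(x)=v_\sigma(x\cap N)\,v_\tau(x\cap M)$, and copycat with the constant 1. A *2-cell* $\sigma\Rightarrow\sigma'$ is a function $f:N\to N'$ which carries $L$ into $L'$ and satisfies $\sum_{fu=u'}v(u)\le v'(u')$. Here $u$ and $u'$ range over the internal parts of configurations.

**Theorem 5.3.** *Race-free games, probabilistic strategies and 2-cells form a bicategory. The copycat $\gamma_A$ is causal iff $A$ is race-free.*

From now on games are race-free.

### 5.4 Strategies from ese's

An *ese pre-strategy* in $A$ is an ese $R$ with polarity, a polarity-preserving function $\rho:R\to A$, and a function $v_R:\mathcal C(R)\to[0,1]$, subject to the following conditions. Write $Z^+$ for the positive events of $Z$.

- $\rho$ sends configurations to configurations. Equivalent events have the same image, and the converse holds within each configuration.
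- *$+$-consistency:* a finite down-closed $Z$ is a configuration if $Z^+$ is consistent and $\rho Z$ lies within a configuration.
- $v_R(\emptyset)=1$, and $v_R(Z)=v_R(Z')$ when $Z\subseteq^-Z'$.
- *$+$-drop:* $\sum_I(-1)^{|I|}v_R(Z\cup\bigcup_{i\in I}Z_i)\ge0$ when $Z\subseteq^+Z_1,\dots,Z_n$. The sum is over those $I$ for which the union is a configuration.

Every probabilistic edc strategy of [1] is an ese pre-strategy.

Define $\langle R\rangle$ to have internal events $R^+$. Its words are the legal words such that:

- **(E1)** the internal events are consistent in $R$;
- **(E2)** each internal $s$ is preceded by every positive $s'<s$, and by $\rho s'$ for every negative $s'<s$;
- **(E3)** each Player move $p$ is preceded by an internal $s$ with $\rho s=p$.

Write a configuration as $(y,u)$, with visible part $y$ and internal part $u$, and put $v(y,u)=v_R([u])$.

**Proposition 5.4.** *$\langle R\rangle$ is a probabilistic strategy. Each of its configurations $(y,u)$ has $y\cup\rho[u]\in\mathcal C(A)$. For each $Z\in\mathcal C(R)$, $(\rho Z,Z^+)$ is a configuration.*

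In Example 3.1 both bracketings now play $f$, since the observer waits on moves and not on their causes.

## 6 Hiding

Composition deletes the middle game but keeps the internal choices. We now hide these too. Fix a probabilistic strategy $\sigma$ in $A$, with family $S$.

### 6.1 Behaviour

A *history* $q$ is a partial order on a finite set $|q|$ of moves, all of whose down-closed subsets are configurations. Plays are the totally ordered histories. A configuration $x\in S$ *admits* $q$ if every linearisation of $q$ is the projection of a play of $S$ within $x$.

For a finite set $X$ of histories put $|X|=\bigcup_{q\in X}|q|$. Let $W(X)$ be the up-closed set of *witnesses*, the configurations which admit all of $X$. Call $X$ *admissible* if it has a witness. Every witness contains a *tight* one, with visible part exactly $|X|$: take the union of the plays used. In particular $|X|\in\mathcal C(A)$ when $X$ is admissible.

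**Lemma 6.1.** *For $z\in\mathcal C(A)$, $v$ is a valuation on the family $S_z=\{x\in S\mid x\cap A\subseteq z\}$. For $K\supseteq z$, the distribution $m_K$ vanishes wherever a move of $z$ is enabled.*

*Proof.* Player moves are free in $S_z$ because they are free in $S$. Opponent moves are free in $S_z$ by receptivity, since all visible parts are bounded by $z$. Suppose $F$ contains a move $a$, and let $I\subseteq F\setminus\{a\}$. By Lemma 2.1 and bounded unions, $x\cup I\in S_z$ iff $x\cup I\cup\{a\}\in S_z$, and the two have equal values. So $d(x;F)=0$. All other drops are drops of $\sigma$. ∎

For admissible $X$, define $\bar v_\sigma(X)$ to be $\Pr(W(X)\cap S_z)$, for any configuration $z\supseteq|X|$. By (1), applied to tight witnesses, the choice of $z$ is immaterial. Put $\bar v_\sigma(X)=0$ for inadmissible $X$.

The *behaviour* of $\sigma$ consists of its admissible sets and $\bar v_\sigma$. It is determined by its restriction to sets of plays.

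### 6.2 Hiding respects composition

Let $X$ be a finite set of plays of $A^\perp\parallel C$. A *lifting* of $X$ is a finite set $Y$ of words over $A\uplus B\uplus C$ which projects onto $X$, and projects to sets $Y_\sigma$ and $Y_\tau$ of plays of $A^\perp\parallel B$ and $B^\perp\parallel C$.

**Theorem 6.2.** *$X$ is admissible for $\tau\odot\sigma$ iff it has a lifting $Y$ with $Y_\sigma$ and $Y_\tau$ admissible. Moreover*
$$\bar v_{\tau\odot\sigma}(X)=\sup_{\mathcal Y}\sum_{\emptyset\ne\mathcal J\subseteq\mathcal Y}(-1)^{|\mathcal J|+1}\ \bar v_\sigma\big((\textstyle\bigcup\mathcal J)_\sigma\big)\ \bar v_\tau\big((\textstyle\bigcup\mathcal J)_\tau\big),$$
*where $\mathcal Y$ ranges over finite sets of liftings. Thus the behaviours of $\sigma$ and $\tau$ determine that of $\tau\odot\sigma$.*

### 6.3 The edc of a strategy

Say $X$ *entails* $q$, written $X\vdash q$, if each Player move $p$ of $q$ occurs in some $q'\in X$ such that every Opponent move below $p$ in $q'$ is below $p$ in $q$.

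**Lemma 6.3.** *If $X$ is admissible, $X\vdash q$ and $|X|\cup|q|\in\mathcal C(A)$, then $X\cup\{q\}$ is admissible and $\bar v_\sigma(X\cup\{q\})=\bar v_\sigma(X)$.*

Write $[a]_q$ for the sub-history of $q$ at or below $a$. Call $q$ *innocent* if $[f]_q\setminus\{e\}\notin\mathcal C(A)$ whenever $e\to f$ in $q$ with $e$ a Player move or $f$ an Opponent move. In other words, such dependencies occur only where the rules force them.

Let $\mathrm{Hist}(A)$ be the set of innocent histories with a top element, ordered by $[a]_q\le q$. Define $H\sigma$ as follows.

- Its events are the $q\in\mathrm{Hist}(A)$ with $\{q\}$ admissible, in the above order.
- Its consistent sets are the admissible sets, and its valuation is $\bar v_\sigma$.
- The image and polarity of an event are those of its top. Events are equivalent when their tops agree.

**Proposition 6.4.** *$H\sigma$ is an edc and an ese pre-strategy. It determines the behaviour of $\sigma$.*

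In Example 5.2 the edc $H\sigma$ has three causes of move $3$: after $1$, after $2$, and after both. Their probabilities are $p_1$, $p_2$ and $p_1+p_2-p_{12}$. The first two hold jointly with probability $p_{12}$.

## 7 Strategies based on edc's

For ese pre-strategies $R$ from $A$ to $B$ and $R'$ from $B$ to $C$, define
$$R'\bullet R=H(\langle R'\rangle\odot\langle R\rangle),\qquad 1_A=H\gamma_A .$$
Both are probabilistic edc's in which every event lies over a move of the game. Isomorphisms of ese pre-strategies are required to preserve valuations and images in the game.

### 7.1 The axioms

Consider these conditions on an ese pre-strategy $R$ in $A$.

- *edc:* $R$ is an edc. Each $r$ then has a history $\hat r$, the order on $[r]$ transported along $\rho$.
- *$\equiv$-saturation:* $r\equiv r'$ if $\rho r=\rho r'$.
- *innocence:* every $\hat r$ is innocent.
- *non-redundancy:* $r=r'$ if $[r)=[r')$ and $\rho r=\rho r'$.
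- *closure:* let $Z\in\mathcal C(R)$ and $q\in\mathrm{Hist}(A)$, with $\{\hat s\mid s\in Z\}\vdash q$ and $\rho Z\cup|q|\in\mathcal C(A)$. Then there is $r$ with $\hat r=q$, $Z\cup[r]\in\mathcal C(R)$ and $v_R(Z\cup[r])=v_R(Z)$.

In a prime game, innocence is that of [1]. Non-redundancy now applies to both polarities, and closure replaces $\exists$-receptivity.

**Lemma 7.1.** *Every $H\sigma$ satisfies the axioms, and $H\langle H\sigma\rangle=H\sigma$. If $R$ satisfies the axioms, then $H\langle R\rangle\cong R$.*

**Theorem 7.2.** *Over race-free general event structures, $\bullet$ is associative. An ese pre-strategy $R$ in $A$ satisfies $R\cong1_A\bullet R$ iff it satisfies the axioms above. One from $A$ to $B$ satisfies $R\cong1_B\bullet R\bullet1_A$ iff it satisfies them.*

*Proof.* By Theorem 6.2 and Proposition 6.4, $H(\tau\odot\sigma)$ depends only on $H\sigma$ and $H\tau$. By Lemma 7.1 we may therefore replace $\langle H\sigma\rangle$ by $\sigma$ in any composite under $H$. So both bracketings of $R''\bullet R'\bullet R$ equal $H(\langle R''\rangle\odot\langle R'\rangle\odot\langle R\rangle)$.

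In the same way, using Theorem 4.2,
$$1_A\bullet R=H(\gamma_A\odot\langle R\rangle)=H\langle R\rangle .$$
By Corollary 4.3, also $1_B\bullet R\bullet1_A=H\langle R\rangle$ in the two-sided case. Finally, $R\cong H\langle R\rangle$ iff $R$ satisfies the axioms, by Lemma 7.1 and invariance of the axioms under isomorphism. ∎

**Corollary 7.3.** *Race-free games and the edc's satisfying the axioms, up to isomorphism, form a category under $\bullet$. Hiding preserves identities and composition, $H(\tau\odot\sigma)=H\tau\bullet H\sigma$, and every arrow is of the form $H\sigma$.*

### 7.2 Special cases and limits

Deleting the clauses on valuations gives the corresponding results for nondeterministic causal strategies. Taking $N=\emptyset$ gives deterministic strategies.

Our results use a different composition from that of [1], as Example 3.1 requires. The bicategory of Theorem 5.3 retains nondeterministic branching, at the price of keeping internal events. The category of Corollary 7.3 has no internal events, but merges branches with the same histories. We do not obtain a bicategory with both features. For games with races we have only the results of Section 4, and we have not redeveloped the term language of [1, §9].

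## A On invariance under copycat

*Proof of Theorem 4.2.* We first show that $\gamma_A\odot\sigma$ consists of the delays of words of $\sigma$.

An interaction with copycat has an *inner* word $w\in L$ and a legal *outer* word $w'$, which share their internal events. A Player move appears outside only after appearing inside, and an Opponent move appears inside only after appearing outside. This gives (D1). For $e,f$ as in (D2), the outer $e$ is no later than the inner $e$, and the inner $f$ is no later than the outer $f$. So $w\rightsquigarrow w'$.

Conversely, suppose $w\rightsquigarrow w'$. Build an interaction by reading $w'$ from left to right. Write each Opponent move outside at once. For any other letter $f$, first write inside the unwritten part of $w$ up to and including $f$; then, if $f$ is a move, write it outside. At the end write the rest of $w$.

By (D1) and (D2), each Opponent move or internal event preceding $f$ in $w$ has already been read in $w'$. An internal $f$ cannot have been written prematurely: it would then precede, in $w$, a non-Opponent letter which precedes it in $w'$, contrary to (D2). So the result is an interaction with inner word $w$ and outer word $w'$.

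Delay is reflexive. It is also transitive, because a pair $e,f$ as in (D2) occurs in the middle word by (D1). So $\gamma_A\odot\sigma$ is the least strategy containing $\sigma$. Being a strategy is invariant under isomorphism, so (i)–(iii) are equivalent. Clearly (iii) implies (iv).

Now assume (iv). Let $w\in L$ and $w\rightsquigarrow w'$, with visible parts $x$ and $y$. We show $w'\in L$ in three cases.

*Case 1: $|w|=|w'|$.* Let $s$ be the longest common prefix and $f$ the next letter of $w'$. Move $f$ leftwards in $w$, one swap at a time, until it follows $s$. Each new prefix has as its letters those of an old prefix together with those of $sf$. So each new word is legal, by bounded unions. By (D2), whenever $f$ passes $e$, either $e$ is a Player move or $f$ is an Opponent move. So innocence applies. The resulting word still has $w'$ as a delay, and we repeat.

*Case 2: $x\cup y\in\mathcal C(A)$.* Extend $w$ to $w_1$ by the missing Opponent moves of $w'$. Extend $w'$ to $w_1'$ by the missing Player moves of $w$. Both are legal by merging, and $w_1\in L$ by receptivity.

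Suppose $e$ precedes $f$ in $w_1$, as in (D2). Then both lie in $w$, so $e$ lies in $w'$. Either $f$ lies in $w'$ too and follows $e$ there, or $f$ was appended. Thus $w_1\rightsquigarrow w_1'$. By Case 1, $w_1'\in L$, and hence $w'\in L$.

When $A$ is race-free, Case 2 always applies, by Lemma 4.1(b) and the interaction built above.

*Case 3: $A$ is prime.* Delete from $w$ the Player moves absent from $w'$, leaving $w_0$. Let $t$ be the word of deleted moves. The visible prefixes of $w_0$ are the intersections with $y$ of those of $w$, so $w_0$ is legal. By merging, so is $w_0t$. Since $w\rightsquigarrow w_0t$, Case 1 gives $w_0\in L$. Now $w_0\rightsquigarrow w'$ and $|w_0|\subseteq|w'|$, so Case 2 applies. ∎

## B On probabilistic strategies

*Proof of Theorem 5.3.* **Copycat.** The requirement that a copy come first can be read off the sets of letters of prefixes, and it is preserved by merging. So the words of $\gamma_A$ are the plays of a family.

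Let $A$ be race-free, and let a Player move $p$ and another move $e$ be enabled at $(x,y)$. If they lie in different components they are compatible. Otherwise suppose both lie on the right, the left being symmetric. By Lemma 4.1(b), $x\cup y\cup\{e\}$ is a configuration, and it contains $p$. By bounded unions $y\cup\{p,e\}$ is a configuration, so $p$ is free.

Conversely, if $p$ and $n$ race at $x$, then both are enabled on the right at $(x\cup\{p\},x)$, but they are incompatible.

**Composites are causal.** Let $\sigma,\tau$ have families $S,T$. Let $\mathcal I$ consist of the sets of letters of interactions, and write $y_S,y_T$ for the projections of $y\in\mathcal I$. Merging two interactions shows that, for $y,y'\in\mathcal I$,
$$y_S\cup y'_S\in S\ \text{ and }\ y_T\cup y'_T\in T\quad\Longrightarrow\quad y\cup y'\in\mathcal I.\tag{2}$$
So $\mathcal I$ is a family, whose plays are the interactions.

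Every move $b$ of $B$ is free in $\mathcal I$. By symmetry suppose $b$ is a Player move for $\sigma$, and let $b$ and $e$ be enabled at $y$. Then $(y\cup\{b,e\})_S\in S$, as $b$ is free in $S$. The $B$-part of this set is therefore a configuration, so receptivity of $\tau$ lets us add $b$ to $(y\cup\{e\})_T$. Hence $y\cup\{b,e\}\in\mathcal I$.

A Player move of $A^\perp\parallel C$ is also free in $\mathcal I$, since it is free in one of $S,T$ and absent from the other. By Lemma 2.2(b) and (c), $\tau\odot\sigma$ is the set of plays of the family $h\mathcal I$, and its Player moves are free. It is a strategy by Corollary 4.3.

**Drops.** Let $F$ be a finite set of internal events enabled at $x\in h\mathcal I$, and choose $y$ by Lemma 2.2(c). Internal events concern only one side. So $y\cup I\in\mathcal I$ iff $y_S\cup(I\cap N)\in S$ and $y_T\cup(I\cap M)\in T$. Hence
$$d(x;F)=d_\sigma(y_S;F\cap N)\;d_\tau(y_T;F\cap M)\ge0 .$$

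**2-cells.** They compose vertically as functions, the inequality following by summing in two stages. They compose horizontally by $f\uplus g$. This carries interactions to interactions, and the relevant sum is at most the product of the sums for $f$ and $g$.

The associators and unitors are the canonical bijections of disjoint unions of internal events. They preserve words by Section 4, and they clearly preserve values. Naturality and coherence hold because they hold for disjoint union of sets. ∎

*Proof of Proposition 5.4.* Conditions (E1)–(E3) are preserved by delay and can be read off the sets of letters of prefixes. By merging, the union of two configurations is a configuration iff its visible part is in $\mathcal C(A)$ and its internal part is consistent. So $\langle R\rangle$ is a strategy given by a family.

We prove $y\cup\rho[u]\in\mathcal C(A)$ by induction along a word.

- A Player move leaves this set unchanged, by (E3).
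- For an Opponent move $n$, apply Lemma 4.1(a) to $y\subseteq^+y\cup\rho[u]$ and $y\subseteq^-y\cup\{n\}$.
- For an internal $s$, put $Z=[u]\cup[s)\in\mathcal C(R)$. By (E2) and (E3), $\rho Z\subseteq^-y\cup\rho Z=y\cup\rho[u]$. Also $\rho Z\subseteq^+\rho(Z\cup\{s\})$, so Lemma 4.1(a) applies again.

Suppose a Player move $p$ and another event are enabled at $(y,u)$, and the latter leads to $(y',u')$. Then $y'\cup\rho[u']$ bounds $y'$ and $y\cup\{p\}$. So $p$ is still enabled, and Player moves are free.

For the drop condition let $F$ be a finite set of internal events enabled at $(y,u)$, and put $Z=[u]\cup\bigcup_{s\in F}[s)$. For $I\subseteq F$, the set $Z\cup I$ is down-closed, with positive part $u\cup I$. If $u\cup I$ is consistent, then $(y,u\cup I)$ is a configuration and $\rho(Z\cup I)\subseteq y\cup\rho[u\cup I]$. By $+$-consistency, therefore, $Z\cup I\in\mathcal C(R)$ iff $(y,u\cup I)$ is a configuration. The two have the same value, as $[u\cup I]\subseteq^-Z\cup I$. So the drop is a $+$-drop of $R$.

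Finally, list $Z\in\mathcal C(R)$ in an order compatible with $\le$. For each $r$ in turn, write $r$ if it is positive, and then write $\rho r$ unless it is already present. This is a word of $\langle R\rangle$ reaching $(\rho Z,Z^+)$. ∎

## C On hiding

*Proof of Theorem 6.2.* Put $z=|X|$. If $z$ is not a configuration, then $X$ is inadmissible and no lifting has both projections admissible. So assume it is one, and work in $(h\mathcal I)_z$.

For a lifting $Y$, let $G_Y$ consist of those $y\in\mathcal I$ which have set of moves exactly $|Y|$ and contain an interaction over each word of $Y$. Let $U_Y$ be the up-closure of $hG_Y$. Then
$$W(X)=\bigcup_YU_Y,\qquad U_Y\cap U_{Y'}=U_{Y\cup Y'}.\tag{3}$$
For the first equation, suppose $x$ admits $X$. Choose interactions over the members of $X$ whose images under $h$ lie in $x$. Their projections form a lifting $Y$, and their union lies in $G_Y$ by Lemma 2.2(a). The reverse inclusion is immediate.

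For the second, if $x$ contains $h(y)$ and $h(y')$, with $y\in G_Y$ and $y'\in G_{Y'}$, then $y\cup y'\in G_{Y\cup Y'}$ by Lemma 2.2(a). Conversely, each member of $G_{Y\cup Y'}$ contains members of $G_Y$ and $G_{Y'}$.

Next, $G_Y$ consists exactly of the unions $x\cup x'$ of tight witnesses $x$ of $Y_\sigma$ and $x'$ of $Y_\tau$. Certainly the projections of a member of $G_Y$ are tight witnesses. Conversely, given $x$ and $x'$, zip the plays they supply over each word of $Y$. By (2) the resulting interactions have a union in $\mathcal I$, with set of moves $|Y|$. The remaining events of $x$, and then of $x'$, are internal and can be added one at a time. With (3), this proves the claim about admissibility.

By Lemma 2.2(a) and (2), a finite union of generators $h(x_j\cup x'_j)$ is a configuration iff $\bigcup x_j\in S$ and $\bigcup x'_j\in T$. Its value is then $v_\sigma(\bigcup x_j)\,v_\tau(\bigcup x'_j)$.

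Take finite sets $G,G'$ of tight witnesses of $Y_\sigma,Y_\tau$, and distributions $m_K,m_{K'}$ on $S_{|Y_\sigma|},T_{|Y_\tau|}$ with $K,K'$ large enough to contain them. The inclusion–exclusion sum for the generators indexed by $G\times G'$ is then the probability of ${\uparrow}G\times{\uparrow}G'$ under $m_K\times m_{K'}$. So it equals $\Pr({\uparrow}G)\Pr({\uparrow}G')$. Taking suprema gives
$$\Pr(U_Y)=\bar v_\sigma(Y_\sigma)\,\bar v_\tau(Y_\tau).$$
The formula now follows from (1) and (3). ∎

*Proof of Lemma 6.3.* Put $z=|X|\cup|q|$ and let $x\in W(X)\cap S_z$. The Player moves of $q$ lie in $|X|$, so $x'=x\cup|q|\in S$ by receptivity. We claim that $x'$ admits $q$.

Induct along a linearisation of $q$, and suppose a play $s$ within $x'$ projects to the prefix read so far. An Opponent move can be appended by receptivity.

For a Player move $p$, choose $q'\in X$ as in the definition of entailment. Since $x$ admits a linearisation of $q'$ beginning with $[p]_{q'}$, it contains a play $tp$ whose moves are those of $[p]_{q'}$. All Opponent moves of $t$ already occur in $s$. Merge $s$ with $tp$, and delete the newly added Player moves other than $p$. The result is legal and is a delay of the merged play. So it is a play of $S$ within $x'$, over the next prefix. This proves the claim, and with it admissibility.

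Let $K\supseteq z$. By Lemma 6.1, if $m_K(x)>0$ then no move of $z$ is enabled at $x$, and so $x'=x$. Hence $m_K$ gives $W(X)$ and $W(X\cup\{q\})$ the same weight. Pass to the limit. ∎

*Proof of Proposition 6.4.* A witness of $q$ admits each $[a]_q$, so $H\sigma$ is a prime event structure. The events below $q$ have distinct tops, so it is an edc. The image of a configuration $Z$ is $|Z|\in\mathcal C(A)$, and $\bar v_\sigma(\emptyset)=1$.

If $Z$ is down-closed then $Z^+$ entails every member of $Z$. Repeated use of Lemma 6.3 therefore gives $+$-consistency and invariance of $\bar v_\sigma$ under $\subseteq^-$.

For the $+$-drop condition let $Z\subseteq^+Z_1,\dots,Z_n$, and put $z=|Z|$. Define
$$U_i=\{x\in W(Z)\cap S_z\mid x\cup|Z_i|\in W(Z_i)\}.$$
Player moves are free, so $U_i$ is up-closed in $S_z$ by Lemma 2.1. For nonempty $I$ put $Z_I=\bigcup_{i\in I}Z_i$. By Lemma 2.1 again, $x\mapsto x\cup|Z_I|$ maps $\bigcap_{i\in I}U_i$ into the tight witnesses of $Z_I$. This map is clearly injective.

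It is also onto. A tight witness $x'$ of $Z_I$ contains a tight witness $x_0$ of $Z$. Extend a play of $x_0$ to one of $x'$, and delete the added moves, all of which are Player's. This is a delay, so $x=x'\setminus(|Z_I|\setminus z)$ lies in $S$, and $x$ admits $Z$. For $i\in I$, the union of $x$ with a tight witness of $Z_i$ within $x'$ is $x\cup|Z_i|$. So $x\in U_i$.

The bijection preserves values, and it preserves and reflects the existence of unions. By (1), $\Pr(\bigcap_{i\in I}U_i)=\bar v_\sigma(Z_I)$, both sides being 0 when $Z_I$ is inadmissible. The $+$-drop therefore equals $\Pr(W(Z)\cap S_z)-\Pr(\bigcup_iU_i)$, which is nonnegative.

It remains to recover the behaviour from $H\sigma$. Given a history $q$, repeatedly remove from its order a pair $e\to f$ which violates innocence. Each removal leaves a partial order and changes only one principal down-set, to the configuration $[f]_q\setminus\{e\}$. So it leaves a history. It does not change which Opponent moves lie below which Player moves.

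We end with an innocent history $q^\circ$. The sets $\{q\}$ and $\{[a]_{q^\circ}\mid a\in|q|\}\subseteq\mathrm{Hist}(A)$ have the same moves and entail each other's members. By Lemma 6.3, replacing each member of $X$ in this way changes neither admissibility nor $\bar v_\sigma(X)$. ∎

## D On canonical edc's

*Proof of Lemma 7.1.* The edc $H\sigma$ satisfies the first four axioms by construction, and closure by Lemma 6.3.

Let $R$ satisfy the axioms. By non-redundancy and induction on $[r]$, the map $r\mapsto\hat r$ is injective. It identifies $R$ with a down-closed subset of $\mathrm{Hist}(A)$, with the equivalence given by tops. We show that $H\langle R\rangle=R$ under this identification, which proves both remaining claims.

First, a configuration $(y,u)$ of $\langle R\rangle$ admits $q$ iff $|q|\subseteq y$ and $u\vdash q$.

For the forward direction, take a Player move $p$ of $q$ and a linearisation beginning with $[p]_q$. By (E3) and (E2), some $s\in u$ with top $p$ has all its Opponent moves in $[p]_q$.

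For the converse, take any linearisation of $q$. For each Player move $p$ choose $q'\in u$ as in the definition of entailment. Insert before $p$, in increasing order, those positive events $\le[p]_{q'}$ which are not yet present. They all lie in $u$, and the result satisfies (E1)–(E3).

Now let $Z\subseteq\mathrm{Hist}(A)$ be finite and down-closed. If $Z\in\mathcal C(R)$, then $x_0=(|Z|,Z^+)$ is a configuration by Proposition 5.4. It is a tight witness of $Z$, of value $v_R(Z)$.

Conversely, let $x=(|Z|,u)$ be any tight witness of $Z$. Then $u$ entails every member of $Z$, and $\rho[u]\cup|Z|\in\mathcal C(A)$ by Proposition 5.4. Repeated use of closure gives
$$[u]\cup Z\in\mathcal C(R),\qquad v_R([u]\cup Z)=v_R([u]).$$
In particular $Z\in\mathcal C(R)$. So $H\langle R\rangle$ and $R$ have the same configurations.

The display also shows that $x\cup x_0$ is a configuration of $\langle R\rangle$ with $v(x\cup x_0)=v(x)$. For all large $K$, therefore, $m_K$ gives no weight to configurations which contain $x$ but not $x_0$. This holds for every tight witness $x$, so (1) gives $\bar v_{\langle R\rangle}(Z)=v(x_0)=v_R(Z)$. ∎
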